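\documentclass[11pt]{amsart}
\usepackage[margin=37.5mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[Shadowing and chaos without periodic points]{Shadowing and chaos without periodic points on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B65; 37C25; 37E30}
\keywords{shadowing; periodic point; chain transitive; Devaney chaos; distributional chaos}

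\begin{abstract}
We prove that every closed connected smooth manifold of dimension at least three and Euler characteristic zero carries a mixing, volume-preserving homeomorphism with the shadowing property and no periodic point. Both conditions on the manifold are necessary. We also show that transitivity and shadowing imply Devaney chaos exactly in dimensions at most two.
\end{abstract}

\maketitle

\section{Introduction}

In the classical theory, shadowing is a source of periodic orbits: for an expansive homeomorphism with shadowing, they are dense in the chain recurrent set \cite{AH}. Periodic orbits also enter the study of chaos under shadowing. Li, Li, and Tu \cite{LLT} derived distributional chaos of type 1 from Devaney chaos and shadowing, and Kawaguchi \cite{Ka} extended their theorem to a class of chain transitive maps which may have no periodic point. On the Cantor set such maps are easy to find; the product of an odometer and a full shift is one. In this paper, we determine the closed manifolds on which a homeomorphism with shadowing can have no periodic point. The main step is to show that, from dimension three on, shadowing can be obtained by a small perturbation which creates no periodic orbit.

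In what follows, $M$ is a closed connected smooth manifold of dimension $m\ge1$, with a Riemannian distance $d$. The group $\cH(M)$ of its homeomorphisms carries the complete metric
\[
\hat d(f,g)=\sup_{x\in M}\max\{d(f(x),g(x)),\,d(f^{-1}(x),g^{-1}(x))\}.
\]
The set of periodic points of $f$ is denoted by $\Per(f)$. We begin with the dynamical notions involved.

\begin{defi}
\normalfont
Let $f\in\cH(M)$ and $\delta>0$. A sequence $(x_i)$ satisfying $d(f(x_i),x_{i+1})\le\delta$ for all consecutive terms is a {\em $\delta$-chain} if it is finite with at least two terms, and a {\em $\delta$-pseudo orbit} if it is indexed by all $i\ge0$. The map $f$ has the {\em shadowing property} if to each $\epsilon>0$ there corresponds $\delta>0$ such that, for every $\delta$-pseudo orbit $(x_i)_{i\ge0}$, some $x\in M$ satisfies $d(f^i(x),x_i)\le\epsilon$ for all $i\ge0$. Such a point {\em $\epsilon$-shadows} the pseudo orbit.
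\end{defi}

\begin{defi}
\normalfont
Let $f\in\cH(M)$.
\begin{itemize}
\item The {\em chain recurrent set} $CR(f)$ consists of the points joined to themselves by a $\delta$-chain for every $\delta>0$. The map $f$ is {\em chain transitive} if every point is joined to every point by a $\delta$-chain for every $\delta>0$.
\item The map $f$ is {\em transitive} (resp.\ {\em mixing}) if, for all non-empty open sets $U$ and $V$, the set $f^n(U)$ meets $V$ for some $n>0$ (resp.\ for all large $n$).
\item The map $f$ is {\em Devaney chaotic} if it is transitive and $\Per(f)$ is dense.
\end{itemize}
\end{defi}

Two conditions are known to force periodic points. By Fuller's theorem \cite{Fu}, every homeomorphism of $M$ has one if the Euler characteristic $\chi(M)$ is non-zero. Koropecki and Pujals \cite{KP} proved that a surface homeomorphism with shadowing has one, and they left open whether this holds in higher dimensions. The proofs that shadowing is $C^0$-generic (see \cite{GL,PP}) do not give a counterexample, because the topologically stable crossings on which they rest also produce periodic orbits.

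Our main result is an approximation theorem. Here $\dim$ denotes the topological dimension.

\begin{thm}\label{main}
Let $m\ge3$ and $f\in\cH(M)$. Let $F\subset M$ be a closed, possibly empty, set such that
\[
f(F)=F,\qquad \Per(f)\subset F,\qquad \dim F\le m-2.
\]
Then, for every $\epsilon>0$, there is $g\in\cH(M)$ such that:
\begin{itemize}
\item[(1)] $\hat d(f,g)<\epsilon$,
\item[(2)] $g$ has the shadowing property,
\item[(3)] $g|_F=f|_F$ and $\Per(g)=\Per(f)$,
\item[(4)] if $f$ is chain transitive, then $g$ is mixing.
\end{itemize}
\end{thm}

The case $F=\emptyset$ says that, for $m\ge3$, shadowing is dense among the homeomorphisms without periodic points.

\begin{rem}
\normalfont
We obtain shadowing from a sequence of finite transition graphs in which every path of one graph is followed by a path of the next. This is a form of the Mittag-Leffler condition, whose relation to shadowing was found by Good and Meddaugh \cite{GM}. As in \cite{GL,PP}, we perturb inside the cells of a fine partition, so that its graph is not enlarged. The new point is to do this without creating periodic orbits. To connect two orbits, we first blow up an arc between them into a wandering ball, and then perturb inside that ball. The blow-up adapts the classical construction of Denjoy, in the form described by B\'eguin, Crovisier, and Le Roux \cite{BCL}.
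\end{rem}

With a suitable choice of $f$, Theorem \ref{main} gives the following examples.

\begin{cor}\label{examples}
Let $m\ge3$.
\begin{itemize}
\item[(1)] There is a mixing, volume-preserving homeomorphism of $M$ with the shadowing property and exactly one periodic point.
\item[(2)] If $\chi(M)=0$, there is a mixing, volume-preserving homeomorphism of $M$ with the shadowing property and no periodic point.
\end{itemize}
\end{cor}

Part (2) applies to every closed connected three-manifold, and to all tori and odd-dimensional spheres of dimension at least three.

\begin{rem}
\normalfont
These maps have positive topological entropy (see \cite{Moo}). Since $M$ is connected, their decomposition in the sense of Richeson and Wiseman \cite{RW} has only one class. Hence they satisfy the hypotheses of \cite[Theorem 1.1]{Ka}, and each of them has a dense distributionally scrambled Mycielski set (see also the weakly mixing case in \cite{LLT}). None of them is Devaney chaotic.
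\end{rem}

In low dimensions the situation is the opposite. The next proposition sharpens the existence theorem of \cite{KP} to a density statement. Its proof combines Brouwer's theory of plane homeomorphisms with the density of minimal points observed by Moothathu \cite{Moo}.

\begin{prop}\label{surface}
If $m\le2$ and $f\in\cH(M)$ has the shadowing property, then $CR(f)=\overline{\Per(f)}$.
\end{prop}

The set $CR(f)$ is never empty, and it equals $M$ when $f$ is transitive. Thus, Corollary \ref{examples}, Proposition \ref{surface}, and Fuller's theorem give a complete classification.

\begin{cor}
For a closed connected smooth manifold $M$, the following hold.
\begin{itemize}
\item[(1)] Every homeomorphism of $M$ with the shadowing property has a periodic point if and only if $\dim M\le2$ or $\chi(M)\ne0$.
\item[(2)] Every transitive homeomorphism of $M$ with the shadowing property is Devaney chaotic if and only if $\dim M\le2$.
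\end{itemize}
\end{cor}

\begin{rem}
\normalfont
Our construction is topological. It does not decide whether a diffeomorphism with the shadowing property must have a periodic point.
\end{rem}

\section{Proof of the main results}

We prove Theorem \ref{main} first, and then Corollary \ref{examples} and Proposition \ref{surface}. Until the proof of Theorem \ref{main} is complete, we assume $m\ge3$ and fix the set $F$ and the homeomorphism of that theorem, which we now call $f_\ast$.

Let $\cA$ be the set of $f\in\cH(M)$ with $f|_F=f_\ast|_F$ and $\Per(f)\subset F$. If $f_\ast$ is chain transitive, we also require the members of $\cA$ to be chain transitive. The set $\cA$ is invariant under conjugation by the closed subgroup
\[
\cG=\{H\in\cH(M)\colon H|_F=\id\}.
\]
For an open set $O$, let $\cH_c(O)$ be the group of homeomorphisms of $M$ which are the identity outside a compact subset of $O$. An {\em arc} is a smoothly embedded compact interval. We use the convention $d(\cdot,\emptyset)=1$.

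\begin{rem}\label{facts}
\normalfont
Three standard facts will be used repeatedly. Let $O$ be a non-empty connected open subset of $M$.
\begin{itemize}
\item[(1)] If $C$ is closed and $\dim C\le m-2$, then $O\setminus C$ is connected and dense in $O$ \cite[Chapter IV]{HW}. This applies to $F$ and to finite unions of homeomorphic images of arcs.
\item[(2)] For every $n$, the group $\cH_c(O)$ acts transitively on the $n$-tuples of distinct points of $O$.
\item[(3)] A uniform limit of chain transitive maps is chain transitive.
\end{itemize}
\end{rem}

We start with a general position statement. Dimension three needs a separate argument, since nearby arcs may be locally knotted there.

\begin{lem}\label{push}
Let $J$ and $J'$ be arcs, let $\phi\in\cH(M)$, and let $W$ be an open neighborhood of $J'$. There is $h\in\cH(M)$, arbitrarily close to $\id$ and equal to $\id$ outside $W$, such that $h(J')\cap\phi(J)=\emptyset$.
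\end{lem}

\begin{proof}
Suppose $m=3$. By the theorems of Moise and Munkres \cite{Moi,Mu}, a homeomorphism between smooth three-manifolds can be approximated by diffeomorphisms within any prescribed positive continuous error function. Take such an approximation $\psi\colon\phi^{-1}(W)\to W$ of $\phi$, with a small error which tends to zero at the frontier. Then $\psi\phi^{-1}$ extends by the identity to some $u\in\cH(M)$ close to $\id$. The set $u\phi(J)\cap W$ is contained in a countable union of smooth arcs. By transversality, there is $w\in\cH_c(W)$ close to $\id$ with $w(J')\cap u\phi(J)=\emptyset$. We take $h=u^{-1}w$.

Suppose $m\ge4$. Identify a neighborhood of $J'$ in $W$ with $\mathbb{R}\times\mathbb{R}^{m-1}$, so that $J'=[0,1]\times\{0\}$. Choose $0=t_0<\dots<t_n=1$ and $r>0$ such that the disjoint cylinders
\[
B_a=(t_{a-1},t_a)\times\{|y|<r\},\qquad 1\le a\le n,
\]
have small diameter. Since $\phi(J)$ is nowhere dense, there is $w\in\cH_c(W)$ close to $\id$ such that $C=w^{-1}\phi(J)$ contains none of the points $(t_a,0)$. By Remark \ref{facts} (1), $B_a\setminus C$ contains a smoothly embedded curve which coincides with the axis of $B_a$ near both ends. As $m\ge4$, general position gives an isotopy in $B_a$ from the axis to this curve, fixed near the ends. The isotopy extension theorem gives $h_a\in\cH_c(B_a)$ carrying the axis to the curve. We take $h=wh_1\cdots h_n$.
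\end{proof}

It follows that a small conjugacy makes all iterates of a given arc disjoint.

\begin{lem}\label{free}
Let $f\in\cA$ and let $I\subset M\setminus F$ be an arc. There is $f'\in\cA$, arbitrarily close to $f$, such that the sets $(f')^i(I)$, $i\in\mathbb{Z}$, are pairwise disjoint.
\end{lem}

\begin{proof}
Parametrize $I$ by $[0,1]$. For $i\ge1$ and disjoint subarcs $J,J'\subset I$ with rational endpoints, consider the open set
\[
\{H\in\cG\colon f^iH(J)\cap H(J')=\emptyset\}.
\]
It is dense in $\cG$. Indeed, given $H\in\cG$, apply Lemma \ref{push} with $\phi=H^{-1}f^iH$ and $W=M\setminus(F\cup J)$; then $Hh$ belongs to the set. By Baire's theorem, there is $H$ arbitrarily close to $\id$ which lies in all these sets.

Put $f'=H^{-1}fH$. If $(f')^i(x)=x'$ with $x,x'\in I$ and $i\ge1$, the choice of $H$ forces $x=x'$. This is impossible, because $\Per(f')\subset F$.
\end{proof}

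The next lemma is our perturbation tool. It surrounds an arc by a ball in which the map can be changed freely.

\begin{lem}\label{blow}
Let $f\in\cA$, let $I$ be an arc in an open set $O\subset M\setminus F$, and let $\eta>0$. There are $f'\in\cA$ with $\hat d(f,f')<\eta$ and a closed topological ball $T\subset O$ with $I\subset\Int T$ such that
\[
hf'\in\cA\quad\text{for every }h\in\cH_c(\Int T).
\]
\end{lem}

\begin{proof}
By Lemma \ref{free}, we may assume that the sets $f^i(I)$ are pairwise disjoint. Identify a neighborhood of $I$ in $O$ with $\mathbb{R}^m$, so that $I$ is a straight segment. Let $N(r)$ be the closed Euclidean $r$-neighborhood of $I$. A {\em ray} of $N(r)$ is a segment joining a point of $\partial N(r)$ to the nearest point of $I$. The rays cover $N(r)$.

\smallskip
{\em Step 1: a sequence of conjugates.}
We define $r_0>r_1>\dots>0$ and $H_j\in\cG$, starting with $H_{-1}=H_0=\id$. Write $N_j=N(2r_j)$. Given $H_{j-1}$, choose $r_j$ so small that:
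\begin{itemize}
\item[(a)] the sets $f^i(N_j)$, $|i|\le j+2$, are pairwise disjoint,
\item[(b)] for every ray $R$ of $N_j$ and every $|i|\le j+1$,
\[
\diam f^i(R)\le2^{-j-1}d(f^i(N_j),F),\qquad
\diam H_{j-1}^{-1}f^i(R)\le2^{-j-2}\eta.
\]
\end{itemize}
Given $r_j$ and $r_{j+1}$, take a homeomorphism $u_j$ of $N_j$ which preserves each ray, fixes $\partial N_j$ pointwise, and maps $N(r_j)$ onto $N(r_{j+1})$. Let $U_j\in\cG$ be equal to $f^iu_jf^{-i}$ on $f^i(N_j)$ for $|i|\le j$, and to the identity elsewhere. Put $H_{j+1}=U_jH_j$. The choices are thus made in the order $r_0,r_1,H_1,r_2,H_2,\dots$. Let
\[
f_j=H_j^{-1}fH_j\in\cA.
\]

For $j\ge1$, condition (a) at the index $j-1$ shows that $U_{j-1}$ is the identity on $f^i(N_j)$ when $|i|\in\{j,j+1\}$. Hence, for all $j\ge0$ and all rays $R$ of $N_j$,
\begin{equation}\label{thin}
\diam H_j^{-1}f^i(R)\le2^{-j-2}\eta\qquad\text{if }|i|\in\{j,j+1\}.
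\end{equation}
The map $U_j^{-1}fU_j$ agrees with $f$ outside $f^j(N_j)\cup f^{-j-1}(N_j)$. For $i\in\{j,-j-1\}$, both maps send $f^i(R)$ onto $f^{i+1}(R)$. Therefore \eqref{thin} gives $\hat d(f_j,f_{j+1})\le2^{-j-2}\eta$, and $f_j$ converges to some $f'\in\cH(M)$ with $\hat d(f,f')<\eta$.

By (b), we have $d(U_j(x),x)\le2^{-j-1}d(x,F)$ for all $x$. So $H_j$ converges uniformly to a continuous map $\pi$, which satisfies
\[
\pi f'=f\pi,\qquad d(\pi(x),F)\ge d(x,F)\prod_{j\ge0}(1-2^{-j-1}).
\]
The product is positive. If $x\in\Per(f')$, then $\pi(x)\in\Per(f)\subset F$, and so $x\in F$. Together with Remark \ref{facts} (3), this shows $f'\in\cA$.

\smallskip
{\em Step 2: the wandering ball.}
Put $T=N(r_0)$. The map $H_j$ sends $T$ onto $N(r_j)$ and sends rays to rays. For $|i|\le j$, we have $U_j^{-1}f^iU_j=f^i$ on $N_j$, and hence $f_{j+1}^i=f_j^i$ on $T$. It follows that
\[
(f')^i|_T=H_j^{-1}f^iH_j|_T\qquad\text{for }|i|\le j.
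\]
By (a), the sets $T_i=(f')^i(T)$, $i\in\mathbb{Z}$, are pairwise disjoint. By \eqref{thin},
\begin{equation}\label{rays}
\diam(f')^i(R)\le2^{-|i|-2}\eta
\end{equation}
for every ray $R$ of $T$ and every $i\in\mathbb{Z}$.

Let $h\in\cH_c(\Int T)$ and $g=hf'$. Then $g(\Int T_i)=\Int T_{i+1}$ for all $i$, and $g=f'$ on the compact invariant set
\[
Y=M\setminus\bigcup_{i\in\mathbb{Z}}\Int T_i.
\]
This set contains $F$ and $\partial T$. Each $g$-orbit visits each $\Int T_i$ at most once, so $Y$ also contains every $\alpha$-limit set and $\omega$-limit set of $g$. In particular, $g|_F=f|_F$ and $\Per(g)\subset F$.

\smallskip
{\em Step 3: chain transitivity.}
It remains to show that $g$ is chain transitive when $f'$ is. Since $Y$ contains all limit sets of $g$, it suffices to join any $a,b\in Y$ by a $\beta$-chain of $g$, for any $\beta>0$. Choose $n\ge1$ with $2^{-n-2}\eta<\beta/2$, and a compact neighborhood $K\subset\Int T$ of the support of $h$. Let $(x_i)_{i=0}^l$ be a $\delta$-chain of $f'$ from $a$ to $b$, where $\delta$ is less than $\beta$ and less than the distance from the support of $h$ to $M\setminus K$.

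The $f'$-iterates of $K$ are pairwise disjoint compact sets which miss $Y$. By uniform continuity, if $\delta$ is small enough, the indices $i$ with $x_i\in K$ differ pairwise by more than $2n+1$, and each of them satisfies $n<i<l-n$ and
\[
d(f'(x_{i-n-1}),(f')^{-n}(x_i))<\beta/2,\qquad d((f')^n(x_i),x_{i+n})<\beta/2.
\]
For each such $i$, let $y\in\partial T$ be the endpoint of a ray through $x_i$, and replace $x_{i+s}$ by $(f')^s(y)$ for $-n\le s<n$. By \eqref{rays}, the result is a $\beta$-chain of $f'$ from $a$ to $b$.

The new points lie in $Y$, where $g=f'$. If $x_j$, $j<l$, has not been replaced, then the original point $x_{j+1}$ is outside $K$, so $h$ fixes $f'(x_j)$. The new sequence is therefore a $\beta$-chain of $g$.
\end{proof}

We use Lemma \ref{blow} to join orbit segments. A {\em word} is a sequence $(W_0,\dots,W_a)$, $a\ge1$, of open subsets of $M\setminus F$. A map $f$ {\em realizes} it if $\bigcap_{i=0}^af^{-i}(W_i)\ne\emptyset$. The {\em concatenation} of $(W_0,\dots,W_a)$ and $(W_a,\dots,W_b)$ is $(W_0,\dots,W_b)$. Given a family $\cO$ of connected open subsets of $M\setminus F$, an open set $\cV\subset\cH(M)$ is {\em $\cO$-stable} if $hg\in\cV$ whenever $g\in\cV$, $O\in\cO$, and $h\in\cH_c(O)$.

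\begin{lem}\label{concat}
Let $\cV$ be $\cO$-stable. Suppose that some $f\in\cA\cap\cV$ realizes every word in a finite set, and that these words begin and end with members of $\cO$. Then, for every $n\ge1$, some $g\in\cA\cap\cV$ realizes all concatenations of at most $n$ of these words.
\end{lem}

\begin{proof}
By induction, it suffices to realize the concatenation of two realized words $(W_0,\dots,W_a)$ and $(W_a,\dots,W_b)$, where $W_a\in\cO$, while keeping a finite list of words realized.

Choose $f$-orbit segments $(x_0,\dots,x_a)$ and $(y_a,\dots,y_b)$ realizing the two words, and one further segment for each word in the list. Each word is realized by a non-empty open set of initial points, so we may take the segments on distinct orbits. These orbits lie outside $F$ and are not periodic. Hence all the chosen points are distinct. Let $E$ be the set of these points other than $x_a$ and $y_a$. Take an arc $I$ from $x_a$ to $y_a$ and an open set $O$ with
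\[
I\subset O\subset\overline{O}\subset W_a\setminus E.
\]
Apply Lemma \ref{blow} with $\eta$ so small that $f'\in\cV$, that the words in the list are realized by $f'$-orbit segments outside $\overline O$, and that
\begin{align*}
(f')^{i-a}(x_a)&\in W_i\setminus\overline O\qquad(0\le i<a),\\
(f')^{i-a}(y_a)&\in W_i\setminus\overline O\qquad(a<i\le b).
\end{align*}
Choose $h\in\cH_c(\Int T)$ with $h(x_a)=y_a$. Then $g=hf'$ lies in $\cA\cap\cV$ and realizes the words in the list. The $g$-orbit of $(f')^{-a}(x_a)$ realizes $(W_0,\dots,W_b)$.
\end{proof}

The following lemma will let us put finitely many points into connected cells without introducing short cycles. We call a set $A$ {\em $k$-free} for $f$ if $f^i(A)\cap A=\emptyset$ for $1\le i\le k$.

\begin{lem}\label{trees}
Let $f\in\cA$ and $k\ge1$. Let $O_1,\dots,O_n$ be pairwise disjoint connected open subsets of $M\setminus F$, and let $E\subset\bigcup_jO_j$ be a finite $k$-free set which meets each $O_j$. There are compact connected sets $A_j$ with $E\cap O_j\subset A_j\subset O_j$ whose union is $k$-free.
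\end{lem}

\begin{proof}
Every point outside $F$ has a $k$-free neighborhood. For each $j$, take a path in $O_j$ through the points of $E\cap O_j$. Subdivide it at these points and at finitely many others, so that any two consecutive subdivision points lie in a connected, open, $k$-free subset of $O_j$. Move the additional points slightly, onto distinct orbits which miss $E$. The set $E'\supset E$ of all subdivision points is then $k$-free.

We join consecutive subdivision points by arcs, one pair at a time. Let $A$ be the union of $E'$ and the arcs already chosen, and assume that $A$ is $k$-free. Let $a,b$ be the next pair, lying in a connected, open, $k$-free set $B\subset O_j$. The compact set
\[
C=\bigcup_{0<|i|\le k}f^i(A)
\]
has dimension at most one and contains neither $a$ nor $b$. By Remark \ref{facts} (1), we can join $a$ to $b$ by an arc in $B\setminus C$. The union of $A$ and this arc is again $k$-free. At the end, let $A_j$ be the part of $A$ in $O_j$.
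\end{proof}

We now introduce the transition graphs. A {\em partition} is a finite cover $\cP$ of $M$ by compact sets, called {\em cells}, whose interiors are non-empty, connected, pairwise disjoint, and dense in the respective cells. The interior of a cell meets no other cell. For $f\in\cH(M)$, define two directed graphs on $\cP$ by their edge sets
\begin{align*}
G(f,\cP)&=\{(P,Q)\colon f(P)\cap Q\ne\emptyset\},\\
G^\circ(f,\cP)&=\{(P,Q)\colon f(\Int P)\cap\Int Q\ne\emptyset\}.
\end{align*}
Every cell has a successor and a predecessor in $G(f,\cP)$. Paths and cycles may repeat cells. For all $g$ close enough to $f$,
\begin{equation}\label{semi}
G^\circ(f,\cP)\subset G^\circ(g,\cP)\subset G(g,\cP)\subset G(f,\cP).
\end{equation}
Put
\[
s(f,\cP)=\max\{\diam f^i(P)\colon P\in\cP,\ |i|\le1\}.
\]
Then
\begin{equation}\label{size}
G(g,\cP)\subset G(f,\cP)\quad\text{implies}\quad\hat d(f,g)\le2s(f,\cP).
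\end{equation}
Indeed, if $x\in P$ and $g(x)\in Q$, then $f(P)$ meets $Q$, so $d(f(x),g(x))\le\diam f(P)+\diam Q$. The inverses are treated in the same way.

We call the pair $(f,\cP)$ {\em regular} if $f\in\cA$ and $G(f,\cP)=G^\circ(f,\cP)$. This can always be arranged.

\begin{lem}\label{regular}
For every $f\in\cA$ and every partition $\cP$, there is $g$ arbitrarily close to $f$ such that $(g,\cP)$ is regular.
\end{lem}

\begin{proof}
In a given open neighborhood of $f$, choose $g\in\cA$ for which $G^\circ(g,\cP)$ has the largest number of edges. Let $x\in P$ and $g(x)\in Q$. Take small open balls $B$ and $B'$ about $x$ and $g(x)$, equal if $x=g(x)$ and disjoint otherwise. Choose $x'\in B\setminus F$ with $g(x')\in B'$. Then $g(x')\ne x'$ and $g(x')\notin F$.

By Remark \ref{facts} (1) and (2), there is $H\in\cG$, supported in $B\cup B'$ and preserving each ball, with $H(x')\in\Int P$ and $Hg(x')\in\Int Q$. Thus $(P,Q)\in G^\circ(HgH^{-1},\cP)$. If the balls are small, \eqref{semi} and the maximality of $g$ give $(P,Q)\in G^\circ(g,\cP)$.
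\end{proof}

The inductive step replaces a graph by one at a smaller scale which follows all of its paths and has no short cycles away from $F$.

\begin{lem}\label{step}
Let $(f,\cP)$ be regular, let $\Gamma=G(f,\cP)$, and let $k\ge1$. There is a regular pair $(\tilde f,\cQ)$ such that:
\begin{itemize}
\item[(1)] $s(\tilde f,\cQ)<2^{-k}$, and $G(g,\cP)\subset\Gamma$ whenever $\hat d(g,\tilde f)\le2s(\tilde f,\cQ)$,
\item[(2)] for every path $(P_i)_{i\ge0}$ of $\Gamma$, there is a path $(Q_i)_{i\ge0}$ of $G(\tilde f,\cQ)$ with $Q_i\cap P_i\ne\emptyset$ for all $i$,
\item[(3)] every cell $Q$ on a cycle of $G(\tilde f,\cQ)$ of length at most $k$ satisfies $d(Q,F)<2^{-k}$.
\end{itemize}
\end{lem}

\begin{proof}
{\em Step 1: realizing short paths.}
For each $P\in\cP$, choose a connected open set $O_P$ with $\overline{O_P}\subset\Int P\setminus F$, in such a way that $f$ realizes $(O_P,O_Q)$ for every $(P,Q)\in\Gamma$. This is possible by regularity and Remark \ref{facts} (1). Take $c>0$ less than $d(O_P,Q)$ for all $P\ne Q$, and less than $d(f(P),Q)$ for all $(P,Q)\notin\Gamma$. The open set
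\[
\cV=\{g\in\cH(M)\colon d(g(P),Q)>c\text{ for all }(P,Q)\notin\Gamma\}
\]
contains $f$. It is $\{O_P\}$-stable. To see this, let $g\in\cV$, $h\in\cH_c(O_R)$, $(P,Q)\notin\Gamma$, and $x\in P$. If $h$ moves $g(x)$, then $g(x)\in R$, so $R\ne Q$ and $d(hg(x),Q)\ge d(O_R,Q)>c$.

Call a path $v=(P_0,P_1,P_2,P_3)$ of $\Gamma$ a {\em block}. By Lemma \ref{concat}, there is $f_1\in\cA\cap\cV$ having, for each block $v$, an orbit segment $(z_v^i)_{i=0}^3$ with $z_v^i\in O_{P_i}$. We take these segments on distinct orbits, so that all points $z_v^i$ are distinct.

\smallskip
{\em Step 2: realizing long paths between small balls.}
Put $\beta=\min\{2^{-k},c/2\}$. For each block $v$, choose smooth closed balls $D_v\subset O_{P_1}$ and $D'_v\subset O_{P_2}$, centered at $z_v^1$ and $z_v^2$, of diameter less than $\beta$. We take all these balls pairwise disjoint, containing no point $z_w^0$ or $z_w^3$, and such that $f_1$ belongs to the open set
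\[
\cV'=\{g\in\cV\colon g(D_v)\subset\Int D'_v\text{ and }\diam g^{-1}(D_v)<\beta\text{ for all }v\}.
\]
Let $O'_P$ be the complement of these balls in $O_P$. It is open and connected. The set $\cV'$ is $\{O'_P\}$-stable, because the members of $\cH_c(O'_P)$ fix all the balls pointwise. The map $f_1$ realizes the word
\[
(O'_{P_0},\Int D_v,\Int D'_v,O'_{P_3})
\]
for every block $v$. By Lemma \ref{concat}, some $f_2\in\cA\cap\cV'$ realizes all concatenations of $k+1$ such words.

Consequently, for each path $\sigma=(P_{-1},P_0,\dots,P_{3k+2})$ of $\Gamma$, with first block $v$ and last block $w$, there is a point $x_\sigma$ such that
\[
x_\sigma\in\Int D_v,\qquad f_2^{3k}(x_\sigma)\in\Int D_w,\qquad
f_2^i(x_\sigma)\in O_{P_i}\quad(0\le i\le3k).
\]
Choose the finitely many points $x_\sigma$ on distinct orbits. The set $E$ of all points $x_\sigma$ and $f_2^{3k}(x_\sigma)$ is then $k$-free for $f_2$, and it meets every $\Int D_v$. Lemma \ref{trees} gives compact connected sets $A_v$ with $E\cap D_v\subset A_v\subset\Int D_v$, such that $A=\bigcup_vA_v$ is $k$-free for $f_2$.

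\smallskip
{\em Step 3: the new partition.}
Take a triangulation of $M$ of small mesh $\tau$. Let $Q_v$ be the union of the closed $m$-simplices which meet $A_v$. For small $\tau$, we have $A_v\subset\Int Q_v\subset Q_v\subset D_v$. The union of $A_v$ and the interiors of these simplices is connected and dense in $Q_v$, so $\Int Q_v$ is connected. The sets $Q_v$ and the remaining $m$-simplices therefore form a partition $\cQ$. Since $f_2\in\cV'$, we have $s(f_2,\cQ)<\beta$ for small $\tau$.

We claim that (3) holds for $G(f_2,\cQ)$ when $\tau$ is small. Otherwise, along a sequence of triangulations with $\tau\to0$, there are cycles of a fixed length $l\le k$ whose initial cells are at distance at least $2^{-k}$ from $F$. In each cell of such a cycle, choose a point mapped into the next cell. Passing to a limit, we obtain points $a_i$, $i\in\mathbb{Z}/l\mathbb{Z}$, with $a_0\notin F$, such that for each $i$,
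\[
f_2(a_i)=a_{i+1}\quad\text{or}\quad\{f_2(a_i),a_{i+1}\}\subset A.
\]
If the first alternative always holds, then $a_0$ is periodic, contrary to $f_2\in\cA$. If not, two cyclically consecutive occurrences of the second alternative, possibly at the same index, give $f_2^j(A)\cap A\ne\emptyset$ for some $1\le j\le l$. This is also a contradiction, and the claim follows. We fix such a $\tau$.

\smallskip
{\em Step 4: conclusion.}
By Lemma \ref{regular} and \eqref{semi}, there is a regular pair $(\tilde f,\cQ)$ with $\tilde f\in\cV$, $s(\tilde f,\cQ)<\beta$, and
\[
G^\circ(f_2,\cQ)\subset G(\tilde f,\cQ)\subset G(f_2,\cQ).
\]
Property (1) holds because $2\beta\le c$, and (3) holds by the claim.

To prove (2), let $\sigma$, $v$, and $w$ be as in Step 2. The boundaries of the cells of $\cQ$ are nowhere dense. So there is a point near $x_\sigma$ whose $f_2$-iterates at times $0,\dots,3k$ lie in interiors of cells. If it is near enough, these cells form a path of $G^\circ(f_2,\cQ)$ from $Q_v$ to $Q_w$ whose $i$th cell meets $P_i$.

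Now let $(P_i)_{i\ge0}$ be a path of $\Gamma$. Choose a predecessor $P_{-1}$ of $P_0$ and put
\[
\sigma_j=(P_{3kj-1},\dots,P_{3k(j+1)+2}),\qquad j\ge0.
\]
The last block of $\sigma_j$ is the first block of $\sigma_{j+1}$. Hence the paths obtained from the $\sigma_j$ fit together into the path required in (2).
\end{proof}

The main theorem now follows by iteration.

\begin{proof}[Proof of Theorem \ref{main}]
A fine triangulation and Lemma \ref{regular} give a regular pair $(f_0,\cP_0)$ with $\hat d(f_\ast,f_0)<\epsilon/2$ and $s(f_0,\cP_0)<\epsilon/4$. For $k\ge1$, let $(f_k,\cP_k)$ be obtained from $(f_{k-1},\cP_{k-1})$ and $k$ by Lemma \ref{step}. Put $\Gamma_k=G(f_k,\cP_k)$, and let $\mathcal{B}_k$ be the closed ball in $\cH(M)$ with center $f_k$ and radius $2s(f_k,\cP_k)$. By Lemma \ref{step} (1) and \eqref{size},
\[
\mathcal{B}_{k+1}\subset\{g\colon G(g,\cP_k)\subset\Gamma_k\}\subset\mathcal{B}_k.
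\]
The radii tend to zero, so $f_k$ converges to some $g\in\bigcap_k\mathcal{B}_k$. We have $\hat d(f_\ast,g)<\epsilon$, $g|_F=f_\ast|_F$, and $G(g,\cP_k)\subset\Gamma_k$ for all $k$.

We show that $g$ has the shadowing property. Fix $k\ge1$, and take $\delta>0$ less than $d(g(P),Q)$ for all pairs of cells $(P,Q)\notin\Gamma_k$. Given a $\delta$-pseudo orbit $(x_i)_{i\ge0}$ of $g$, choose $P_i^k\in\cP_k$ containing $x_i$. Then $(P_i^k)_{i\ge0}$ is a path of $\Gamma_k$. By Lemma \ref{step} (2), there are paths $(P_i^l)_{i\ge0}$ of $\Gamma_l$, $l>k$, such that $P_i^l\cap P_i^{l+1}\ne\emptyset$ for all $l\ge k$. Since $\diam P_i^l<2^{-l}$, the sets $P_i^l$ converge as $l\to\infty$ to a point $y_i$ with
\[
d(x_i,y_i)\le2^{-k+1}.
\]
As $f_l(P_i^l)$ meets $P_{i+1}^l$ and $f_l\to g$ uniformly, we have $g(y_i)=y_{i+1}$. Thus the pseudo orbit is $2^{-k+1}$-shadowed by $y_0$. This proves (2).

Let $x$ be a periodic point of $g$, of period $n$. For $k\ge n$, cells of $\cP_k$ containing the successive points of its orbit form a cycle of $\Gamma_k$ of length $n$. By Lemma \ref{step} (3), $d(x,F)<2^{-k+1}$. Letting $k\to\infty$, we get $x\in F$. Since $g|_F=f_\ast|_F$, this proves (3).

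If $f_\ast$ is chain transitive, then so are all $f_k$, and so is $g$. On a connected space, chain transitivity implies that for each $\delta>0$, any two points are joined by $\delta$-chains of all sufficiently large lengths \cite{RW}. Shadowing these chains shows that $g$ is mixing, which is (4).
\end{proof}

For Corollary \ref{examples}, we need chain transitive maps to start from. The second one below is obtained from Wilson's plug \cite{W}.

\begin{lem}\label{start}
Let $m\ge3$. There is a chain transitive homeomorphism of $M$ with exactly one periodic point. If $\chi(M)=0$, there is also one with no periodic point.
\end{lem}

\begin{proof}
Take a Morse function $\ell$ on $M$, a smooth closed ball $B$ containing its critical points, and a smooth function $a\ge0$ vanishing exactly on $B$. The time-one map of $a\nabla\ell$ fixes $B$ pointwise, and every orbit approaches $B$ in both time directions. It induces a homeomorphism of the quotient $M/B$, which is homeomorphic to $M$. All orbits of the induced map converge in both directions to one fixed point. This proves the first assertion.

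Suppose $\chi(M)=0$, and take a nowhere vanishing smooth vector field $X$. By compactness, there are finitely many closed $(m-1)$-discs transverse to $X$ whose union $\Delta$ meets every forward orbit and every backward orbit. We may take them pairwise disjoint: treat the discs in turn, cover each by small discs, and slide these along the flow by distinct small times so that they miss the earlier ones.

We connect these discs by transverse bands. Join slightly enlarged copies of them by disjoint arcs which leave them tangentially and otherwise avoid them. Since $m\ge3$, the arcs can be chosen nowhere tangent to $X$. At each point of such an arc, the hyperplanes which contain its tangent line and are transverse to $X$ form an affine space. Hence there is a field of such hyperplanes along the arc which agrees with the tangent spaces of the discs near its ends. Thickening the arcs along these fields gives a connected embedded hypersurface, transverse to $X$, which contains $\Delta$ in its interior.

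Finitely many disjoint discs in a connected manifold can be moved by an ambient isotopy into any non-empty open set. As $m-1\ge2$, the hypersurface therefore contains an embedded copy of $S^1\times B_1$ with $\Delta\subset S^1\times B_0$. Here $S^1=\mathbb{R}/\mathbb{Z}$, and $B_0\subset\Int B_1$ are closed $(m-2)$-balls. After multiplying $X$ by a small constant, we obtain a flow box $S^1\times B_1\times[-2,2]$ with coordinates $(\theta,y,t)$ in which $X=\partial_t$. In this box, replace $X$ by
\[
X'=a(y,t)\partial_t+b(y,t)\partial_\theta,
\]
where the smooth functions $a$ and $b$ satisfy:
\begin{itemize}
\item $a$ is even in $t$ and $b$ is odd in $t$,
\item $a=1$ and $b=0$ near the boundary of $B_1\times[-2,2]$,
\item $a\ge0$ vanishes exactly on $B_0\times\{-1,1\}$, and $b=\pm1$ on $B_0\times\{\pm1\}$.
\end{itemize}
Put $Z_\pm=S^1\times B_0\times\{\pm1\}$. An $X'$-orbit entering the box with $y\notin B_0$ leaves at the same point as the $X$-orbit, since $b/a$ is odd in $t$. An orbit entering with $y\in B_0$ approaches $Z_-$. The corresponding statements hold in backward time, with $Z_+$ in place of $Z_-$. By the choice of $\Delta$, every $X'$-orbit approaches $Z_-\cup Z_+$ in both directions. There are orbits from $Z_-$ to $Z_+$ inside the box, and orbits from $Z_+$ to $Z_-$ which leave the box and return.

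Let $f$ be the time-$\alpha$ map of $X'$, with $\alpha>0$ irrational. On $Z_\pm$ it rotates the coordinate $\theta$ by $\pm\alpha$, so $f$ has no periodic point. Each $Z_\pm$ is connected and consists of recurrent points, so $f|_{Z_\pm}$ is chain transitive. The description of the orbits now shows that $f$ is chain transitive.
\end{proof}

The last lemma is due to Moothathu \cite{Moo}; we include its short proof. A {\em minimal point} is a point of a minimal set.

\begin{lem}\label{minimal}
If $f\in\cH(M)$ has the shadowing property, then the minimal points are dense in $CR(f)$.
\end{lem}

\begin{proof}
Let $x\in CR(f)$ and $\epsilon>0$, and let $\delta$ correspond to $\epsilon$. Repeat a $\delta$-chain from $x$ to $x$, of length $n$, to obtain a periodic pseudo orbit. The points which $\epsilon$-shadow it form a non-empty compact set which $f^n$ maps into itself. This set contains a minimal point of $f^n$. That point is minimal for $f$ and lies within $\epsilon$ of $x$.
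\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
Apply Theorem \ref{main} to a map $f$ from Lemma \ref{start}, with $F=\Per(f)$. We get a mixing $g\in\cH(M)$ with the shadowing property and the required number of periodic points.

By Lemma \ref{minimal}, there are infinite minimal sets $K_j$ of $g$, $j\ge1$, whose union is dense. Let $\mu_j$ be an invariant probability measure on $K_j$. Then $\mu=\sum_j2^{-j}\mu_j$ is an invariant probability measure with full support and no atom. By the Oxtoby--Ulam theorem \cite{OU} (see also \cite{AP}), every Borel probability measure on $M$ with these two properties is sent to the normalized volume by some $H\in\cH(M)$. The map $HgH^{-1}$ has all the required properties.
\end{proof}

We end with the low-dimensional case.

\begin{proof}[Proof of Proposition \ref{surface}]
By Lemma \ref{minimal}, it suffices to show that every minimal set $Z$ lies in $\overline{\Per(f)}$. Suppose that one does not. By minimality, $Z$ is then contained in the open invariant set $W=M\setminus\overline{\Per(f)}$.

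Take $r>0$ less than the injectivity radius, such that the $r$-balls centered in $Z$ lie in $W$. Choose $0<\epsilon<r$ such that $d(x,y)\le\epsilon$ implies $d(f(x),f(y))<r/2$, and let $\delta<r/2$ correspond to $\epsilon$ in the shadowing property. There is a periodic $\delta$-pseudo orbit $(z_i)_{i\ge0}$ in $Z$, of some period $n$. Let $x$ be a point which $\epsilon$-shadows it. Let $D_i$ be the closed $\epsilon$-ball and $E_i$ the open $r$-ball about $z_i$. Then $D_i\subset E_i$ and $f(D_i)\subset E_{i+1}$.

Let $\widetilde W$ be the disjoint union of the universal covers of the components of $W$, and lift $f|_W$ to a homeomorphism $\tilde f$ of $\widetilde W$. Fix a lift $\widetilde E_0$ of $E_0$. Inductively, let $\widetilde D_i\subset\widetilde E_i$ be the lift of $D_i$, and let $\widetilde E_{i+1}$ be the lift of $E_{i+1}$ which contains $\tilde f(\widetilde D_i)$. Both $\widetilde E_0$ and $\widetilde E_n$ lie over $E_0$. They are thus in the same component $S$ of $\widetilde W$, and a deck transformation $\gamma$ of $S$ maps $\widetilde E_n$ to $\widetilde E_0$.

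The homeomorphism $\Phi=\gamma\tilde f^n|_S$ is a lift of $f^n$. It has no periodic point, since $f$ has none in $W$. Let $\tilde x_j\in\widetilde D_0$ be the lift of $f^{jn}(x)$. As $f^{jn+i}(x)\in D_i$ for $0\le i\le n$, we have $\Phi(\tilde x_j)=\tilde x_{j+1}$. So the orientation-preserving map $\Phi^2$ has a forward orbit in the compact set $\widetilde D_0$, and hence a non-wandering point.

The space $S$ is a line, a plane, or a two-sphere. On the line, a bounded orbit of an increasing homeomorphism converges to a fixed point. On the plane, Brouwer's theorem states that an orientation-preserving homeomorphism with a non-wandering point has a fixed point (see \cite{Fr}). On the sphere, every orientation-preserving homeomorphism has a fixed point. In each case $\Phi^2$ has a fixed point, which is a contradiction.
\end{proof}

\end{document}
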